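# Universality of the AIC and FPE for same-realization prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jirak and Köstenberger showed that the AIC and FPE select asymptotically efficient autoregressions for a broad class of nonlinear, weakly dependent processes. Their result, like Shibata's, concerns the prediction of an independent copy of the data. For the observed series itself, the efficiency theory of Ing and Wei requires independent innovations with a smooth distribution, and a shape condition on the oracle risk. We prove a sharp oracle inequality for the mean squared error of the actual forecast without these three requirements. It holds under physical dependence with sufficiently many moments, for both Yule–Walker and least squares estimators. The innovations need not be martingale differences, and the data may be discrete. In this generality, efficiency in Shibata's sense no longer implies good forecasts: we exhibit efficient rules whose excess forecast error is at least of order $n^{-1/2}$. The AIC and FPE avoid this because the selected order is stable, which we prove by a resampling inequality for near ties of the criterion.

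## 1 Introduction

A forecaster who has seen $X_1,\dots,X_n$ and needs a guess for $X_{n+1}$ will often fit autoregressions of several orders and let Akaike's FPE [1] or AIC [2] choose among them. The classical justification is due to Shibata [14]: for a Gaussian AR($\infty$) process, the chosen model predicts asymptotically as well as the best candidate. That theorem idealizes the forecaster's situation in two ways. The process is linear with independent innovations, and the fitted model is used to predict an independent copy of it.

Each idealization has been removed, but only while keeping the other. Ing and Wei [10, 11] proved efficiency for *same-realization prediction*, where the target is $X_{n+1}$ itself; see also [8, 9]. They assume independent innovations. Jirak and Köstenberger [12] replaced independence by Wu's physical dependence [17], which covers most of the common nonlinear models. They predict an independent copy, and point to the same-realization problem as arguably more realistic and technically harder. The closest same-realization result for dependent innovations that we know of is due to Huang, Ing and Yu [7]. It treats martingale difference innovations and a fixed, finite family of models. The forecaster's own question has therefore remained open.

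**Question 1.1.** *Are the AIC and FPE efficient for forecasting the observed series, when that series is a general weakly dependent process?*

We show that they are. In terms of the excess mean squared error of the forecast of $X_{n+1}$,
$$\text{Risk of AIC or FPE}=\text{Risk of the best fixed order}\times\big(1+O((k_n^*)^{-\nu})\big),$$
where $k_n^*$ is the oracle order and any $\nu<1/2$ is allowed if enough moments exist.

The problem contains an obstacle that is absent from both earlier theories. Let $\tilde X_{n+1}$ be the best linear predictor and $e_{n+1}$ its error. The excess risk of a forecast $\hat X_{n+1}$ is
$$E(\hat X_{n+1}-\tilde X_{n+1})^2-2E\big[e_{n+1}(\hat X_{n+1}-\tilde X_{n+1})\big].$$
The second term vanishes for independent innovations, and also for an independent copy. For a nonlinear process, however, $e_{n+1}$ is partly predictable from the last observations, and these observations also influence the selected order. The Cauchy–Schwarz inequality only bounds this term by the *square root* of the oracle risk. Proposition 6 shows that it can dominate the oracle risk even for rules that are efficient in Shibata's sense.

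We must therefore show that the order selected by the AIC rarely changes when one innovation is resampled. This is an anti-concentration statement, at scale about $n^{-1/2}$, for the gap between the best criterion values among a growing number of models. We prove it without densities or Gaussian approximation. At a near tie, resampling a short block in the middle of the sample reverses the decision for a positive fraction of all blocks. An exact symmetry shows that the total effect of such reversals is small.

This argument uses exchangeable pairs in the sense of Stein [15]. It is inspired by average sensitivity bounds for monotone functions and intersections of half spaces [13]. The quantity it controls is akin to the excess degrees of freedom studied in the Gaussian sequence model in [16, 6]. The expansion of the criterion is Shibata's, and separating the most recent observations from the estimator follows [10, 11].

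Section 2 contains the setting and the results, and Section 3 gives examples. All proofs are in Section 4.

## 2 Notation and main results

We write $|\cdot|$ for the Euclidean or Frobenius norm, $|\cdot|_1$ for the $\ell^1$ norm, $\|\cdot\|$ for the operator norm, and $\|Z\|_p=(E|Z|^p)^{1/p}$. Vectors and matrices are padded with zeros when needed. The map $\Pi_k$ keeps the coordinates $1,\dots,k$ and sets the others to zero. Constants, including those in $\lesssim$ and $O(\cdot)$, may depend on the law of the process and on the sequence $(K_n)$ below, but not on $n$ or on running indices.

### 2.1 Preliminaries

Let $X_t=f(\varepsilon_t,\varepsilon_{t-1},\dots)$, where the $\varepsilon_t$ are i.i.d. with values in a measurable space. If $Z$ is a function of the $\varepsilon_t$ and $J\subset\mathbb Z$, then $Z^J$ is obtained by replacing $\varepsilon_s$, $s\in J$, with independent copies. We abbreviate $Z^s=Z^{\{s\}}$. The physical dependence coefficients are $\delta_q(h)=\|X_h-X_h^{\{0\}}\|_q$.

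Let $\gamma(h)=E(X_0X_h)$ and $R=(\gamma(i-j))_{i,j\ge1}$. Let $R_k$ be the upper left $k\times k$ block of $R$, and put $\|v\|_R^2=v^\top Rv$. For $1\le k\le\infty$, the error of the best linear predictor of order $k$ and its variance are
$$e_{t,k}=X_t+\sum_{j=1}^k a_j(k)X_{t-j},\qquad \sigma_k^2=Ee_{t,k}^2 .$$
We put $a=a(\infty)$ and $\sigma^2=\sigma_\infty^2$.

The candidate orders are $1\le k\le K=K_n$. Let $\mathbf X_t=(X_{t-1},\dots,X_{t-K})^\top$, $\bar X_t=X_t\mathbf 1\{1\le t\le n\}$ and
$$\hat\Gamma=\Big(\frac1N\sum_{t\in\mathcal T}\bar X_{t-i}\bar X_{t-j}\Big)_{0\le i,j\le K}.$$
We treat two estimators at once:

- *Yule–Walker:* $\mathcal T=\mathbb Z$ and $N=n$.
- *Least squares*, as in [11, 12, 14]: $\mathcal T=\{K+1,\dots,n\}$ and $N=n-K$.

In both cases $\hat\sigma_k^2$ is the minimum of $u^\top\hat\Gamma u$ over $u=(1,x)$ with $x\in\mathbb R^k$, and $\hat a(k)$ is the minimizing $x$ of smallest norm. The forecast $\hat X_{n+1}(k)$ is $-\langle\hat a(k),\mathbf X_{n+1}\rangle$, clipped at $\pm(\sum_{t=1}^nX_t^2)^{1/2}$.

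For Yule–Walker the clipping never acts. Indeed, the squared forecast is the term $t=n+1$ of the sum of squares $n\hat\sigma_k^2\le\sum_{t=1}^nX_t^2$. For least squares, clipping guards against nearly singular designs.

The selected order $\hat k_n$ is the smallest minimizer of
$$S_n(k)=w_k\hat\sigma_k^2,\qquad 1\le k\le K,$$
where the $w_k=w_{k,n}$ are deterministic and $|w_k-n-2k|\le1/2$. If $K^2/n\to0$, then for large $n$ this covers the AIC ($w_k=ne^{2k/n}$), the FPE ($w_k=n(n+k)/(n-k)$) and Shibata's criterion ($w_k=n+2kn/(n-K)$).

### 2.2 Same-realization efficiency and weak dependence

For a deterministic or data-dependent order $k$, the *same-realization risk* is the number
$$\mathcal R_n(k)=E\big(X_{n+1}-\hat X_{n+1}(k)\big)^2-\sigma^2 .$$
The expectation includes the randomness of $k$. As in [11], the benchmark is the smallest risk of a deterministic order. We also put
$$L_n(k)=\sigma^2k/n+\sigma_k^2-\sigma^2,$$
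and let $k_n^*$ minimize $L_n$ over $1\le k\le K$. A rule $k_n$ is efficient in the sense of [12, 14] if $\|\hat a(k_n)-a\|_R^2/L_n(k_n^*)\to1$ in probability.

**Assumption 1.**

- (G1) $\sigma_k^2>\sigma^2$ for every finite $k$.
- (G2) The spectral density of $(X_t)$ is bounded away from zero.
- (G3) $K_n\to\infty$, and $K_n^{2+\kappa}=O(n)$ for some $\kappa>0$.

**Assumption 2.** $EX_0=0$, $X_0\in L^q$ and $\sum_{h\ge1}h^{5/2}\delta_q(h)<\infty$.

Apart from the size of $q$, these are the assumptions of [12] in the time-homogeneous case.

### 2.3 Main results

Fix $\nu\in(0,1/2)$. There is a finite number $q_0$, depending only on $\kappa$ and $\nu$, such that the statements below hold for both estimators and all large $n$ whenever $q\ge q_0$. We first identify the benchmark.

**Theorem 3.** *Under Assumptions 1 and 2, for all deterministic $1\le k\le K_n$,*
$$|\mathcal R_n(k)-L_n(k)|\le C\big((nL_n(k))^{-1/2}+k^{1/2}n^{-1/4}\big)L_n(k).$$

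The factor in parentheses tends to zero uniformly in $k$. The next theorem answers Question 1.1.

**Theorem 4 (Universality).** *Under Assumptions 1 and 2, we have $k_n^*\to\infty$ and*
$$\Big|\frac{\mathcal R_n(\hat k_n)}{L_n(k_n^*)}-1\Big|+\Big|\frac{\mathcal R_n(\hat k_n)}{\min_{1\le k\le K_n}\mathcal R_n(k)}-1\Big|\le C(k_n^*)^{-\nu}.$$
*In particular, the AIC and FPE are asymptotically efficient for same-realization prediction.*

**Remark 5.** Theorem 2 of [11] gives convergence of the first ratio, without a rate. It assumes independent innovations with moments of all orders and Hölder continuous distribution functions. It also assumes a condition (K.6), which forces $L_n$ to rise away from $k_n^*$. Theorem 4 needs no such shape condition, so it is new even for Gaussian processes. Under the negative moment bound of [11, Proposition 1] the clipping can be dropped, since $|\hat a(k)|^2\le\hat\Gamma_{00}\|\hat R_K^{-1}\|$ with $\hat R_k=(\hat\Gamma_{ij})_{1\le i,j\le k}$.

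There are two costs. For linear processes, [11] allows slower decay of the coefficients than Assumption 2. Also, we have not optimized $q_0$, and the proof uses many more moments than the $q>8$ that suffice for the in-probability statements of [12].

Theorem 4 cannot be deduced from efficiency in Shibata's sense. That implication fails for every process in our class whose best predictor is nonlinear.

**Proposition 6.** *In addition to Assumptions 1 and 2, suppose that $E(e_{1,\infty}\mid X_0,X_{-1},\dots)$ is not almost surely zero and that $K_n\ge n^{1/5}$. Then there are rules $k_n^\pm\in\{k_n^*,k_n^*+1\}$, measurable with respect to $X_1,\dots,X_n$ and efficient in the sense of [12, 14], such that for some $c>0$*
$$\mathcal R_n(k_n^+)\ge cn^{-1/2},\qquad\mathcal R_n(k_n^-)\le-cn^{-1/2},\qquad\text{whereas}\quad L_n(k_n^*)=O(n^{-5/6}).$$

These rules depend on the law of the process and react to the last few observations. The AIC and FPE hardly react to them.

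**Theorem 7 (Stability).** *Under Assumptions 1 and 2,*
$$\sup_{s\in\mathbb Z}P(\hat k_n\ne\hat k_n^s)\le C\,\big(nL_n(k_n^*)\big)^{1-\nu}n^{-1/2}.$$

## 3 Examples

Conditions (G1) and (G2) involve only the autocovariances, so we concentrate on Assumption 2.

### 3.1 Geometrically contracting systems

Suppose that $\delta_1(h)$ decays geometrically and $X_0\in L^{q+1}$. By interpolation, $\delta_q(h)$ decays geometrically too, and Assumption 2 holds after centering. Given enough moments, this applies to contracting iterated random functions such as threshold autoregressions, and to ARMA processes with GARCH errors. It also applies to functions of irreducible aperiodic Markov chains with finitely many states, by coupling from the past. Further classes, including some with polynomial decay, are listed in [12, Section 3].

### 3.2 A process with four values

Let $X_t=\varepsilon_t+2\varepsilon_{t-1}$ with independent fair signs $\varepsilon_t$. Then $\sigma^2=4$ and $\sigma_k^2=4+3/(4^{k+1}-1)$. Since $X_t$ determines $\varepsilon_t$, the best predictor has mean squared error $1$ and is nonlinear. For $K_n=\lfloor n^{1/3}\rfloor$, Theorem 4 gives
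$$E\big(X_{n+1}-\hat X_{n+1}(\hat k_n)\big)^2=4+\frac{4\log_4n}{n}\big(1+O((\log n)^{-\nu})\big).$$
The rule $k_n^+$ is efficient in Shibata's sense, yet its mean squared error is at least $4+cn^{-1/2}$.

## 4 Proofs

Section 4.1 collects the basic tools. Sections 4.2–4.5 prove Theorem 3, Theorem 7, Theorem 4 and Proposition 6, in this order. Three technical results, Lemmas 10, 11 and 13, are stated where they are first needed and proved in Sections 4.6–4.8.

### 4.1 Conventions and properties of physical dependence

Throughout, $n$ is large. We write $Z=\mathcal O(x)$ if $\|Z\|_p\le C_px$ for every $p$, uniformly in $n$ and in all indices. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$, again uniformly.

By Hölder's inequality, $\mathcal O$-bounds multiply. For any fixed $\eta>0$, a maximum of $M$ terms of size $\mathcal O(x)$ is $\mathcal O(M^\eta x)$, and $Z=\mathcal O(x)$ implies $|Z|\le n^\eta x$ w.o.p. The moments of our variables grow at most polynomially in $n$. Hence a relation that holds w.o.p. can be used in a moment bound at an additive cost $O(n^{-10})$.

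We argue as if Assumption 2 held for all $q$. Each estimate, for a given $p$ or $A$, follows from finitely many earlier ones whose exponents depend only on $p$, $A$, $\kappa$ and $\nu$. The final statements therefore use a single finite $q_0(\kappa,\nu)$.

All random variables are functions of $(\varepsilon_t)$ and of a bounded number of independent copies of this sequence. We label the individual variables by $\iota$; in arithmetic expressions, $\iota$ stands for the time index. Let $\partial_\iota Z=Z-Z^\iota$, where $Z^\iota$ has variable $\iota$ replaced by a fresh copy, and put
$$[Z]_p=\Big(\sum_\iota\|\partial_\iota Z\|_p^2\Big)^{1/2}.$$
Let $\mathcal F_s=\sigma(\varepsilon_t:t\le s)$ and $\mathcal P_sZ=E(Z\mid\mathcal F_s)-E(Z\mid\mathcal F_{s-1})$. Then $\|\mathcal P_sZ\|_p\le\|\partial_sZ\|_p$ and $\|\partial_\iota\mathcal P_sZ\|_p\le2\|\partial_\iota Z\|_p$.

For a random vector $Z$, a set $J$ of labels and $p\ge2$,
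$$\|Z-E(Z\mid\varepsilon_\iota,\ \iota\notin J)\|_p^2+\|Z-Z^J\|_p^2\le C_p\sum_{\iota\in J}\|\partial_\iota Z\|_p^2. \tag{1}$$
To see this, reveal the variables in $J$ one at a time. Each martingale increment is a conditional expectation of some $\partial_\iota Z$, so Burkholder's inequality in Hilbert space [5] bounds the first norm. The second norm is at most twice the first. In particular, $\|Z-EZ\|_p\lesssim[Z]_p$.

We use the following standard consequences of our assumptions, which rest on Baxter's inequality [3] and [4, Theorem 3.8.4]; see [12, Section 5.1]. The spectrum of $R$ lies in an interval $[\lambda_0,\lambda_1]\subset(0,\infty)$, the series $\sum_jj^{5/2}(|\gamma(j)|+|a_j|)$ converges, and $|a-a(k)|_1\lesssim k^{-5/2}$. Hence $\sigma_k^2-\sigma^2=\|a-a(k)\|_R^2\lesssim k^{-5}$. Moreover, uniformly in $k\le\infty$ and $h\ge1$,
$$\sum_{j\ge h}|a_j(k)|\lesssim h^{-5/2},\qquad\sum_{l\ge h}\|\partial_0e_{l,k}\|_p\lesssim h^{-5/2}. \tag{2}$$
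The first sum is zero for $h>k$, and is otherwise at most $|a-a(k)|_1+\sum_{j\ge h}|a_j|$. The second bound follows by convolution with $\delta_p$.

Put $\theta(h)=(1+h)^{-5/4}$ for $h\ge0$ and $\theta(h)=0$ otherwise, so that $\delta_p\lesssim\theta^2$. Put $\omega_\iota=\sum_{r=1}^n\theta(r-\iota)$. Then $\omega_\iota\lesssim1$, $\sum_\iota\omega_\iota^2\lesssim n$ and $\sum_{\iota\le0}\omega_\iota^2\lesssim\sqrt n$. A centered sequence $(Y_r)$ is called *regular* if $\partial_\iota Y_r=\mathcal O(\theta(r-\iota))$. The sequence $(X_r)$ is regular, and resampling preserves regularity.

**Lemma 8.** *Let $(Y_r)$ be regular, and let $\Psi=\mathcal O(x)$ be a random vector in $\mathbb R^d$.*

1. *For deterministic $c$ and $A$, we have $\sum_rc_rY_r=\mathcal O(|c|)$ and $\sum_{r,r'}A_{rr'}(Y_rY_{r'}-EY_rY_{r'})=\mathcal O(|A|)$.*
2. *If $\partial_\iota\Psi=\mathcal O(x/d)$, then $\sum_{j=1}^d\Psi_jY_{r+j}=\mathcal O(x)$.*
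3. *Suppose that $d\le K$, $m\ge2d$, and $\Psi$ does not depend on $\varepsilon_{n-m+1},\dots,\varepsilon_n$. Then $\langle\Psi,\mathbf X_{n+1}\rangle=\mathcal O(x)$ and $E\langle\Psi,\mathbf X_{n+1}\rangle^2=E\|\Psi\|_R^2+O(x^2m^{-2})$.*

*Proof.* (1) The linear bound follows from (1) and Young's inequality. For symmetric $A$, applying $\partial_\iota$ to the quadratic form gives $\sum_r\partial_\iota Y_r\sum_{r'}A_{rr'}(Y_{r'}+Y_{r'}^\iota)=\mathcal O(\sum_r\theta(r-\iota)|A_{r\cdot}|)$. Now use (1) and Young's inequality again.

(2) Let $Y=(Y_{r+j})_{j\le d}$, and let $J$ consist of the labels with time in $(r-d,r+d]$. Let $\bar Y$ be the conditional expectation of $Y$ given the variables in $J$, and $\bar\Psi$ that of $\Psi$ given all the others. By (1), $Y-\bar Y=\mathcal O(1)$ and $\Psi-\bar\Psi=\mathcal O(x/\sqrt d)$. Since $Y=\mathcal O(\sqrt d)$, we get $\langle\Psi,Y\rangle=\langle\bar\Psi,\bar Y\rangle+\mathcal O(x)$. The vectors $\bar\Psi$ and $\bar Y$ are independent, so part 1 applies conditionally on $\bar\Psi$.

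(3) In $\Pi_d\mathbf X_{n+1}$, replace all $\varepsilon_s$ with $s\le n-m$ by fresh copies. This changes the vector by $\mathcal O(\sqrt d\,m^{-5/2})$, preserves its law, and makes it independent of $\Psi$. ∎

**Lemma 9.** *Let $h=t-s\ge0$ and $\zeta=\mathcal P_se_{t,k}$. Then $\mathcal P_s(e_{t,k}\mathbf X_t)=\zeta\mathbf X_t+\bar U$, where $\bar U$ is supported on the first $h$ coordinates and*
$$\zeta=\mathcal O((1+h)^{-5/2}),\qquad\bar U=\mathcal O((1+h)^{-2}),\qquad[\zeta]_p+[\bar U]_p\lesssim(1+h)^{-3/2}.$$

*Proof.* The bound on $\zeta$ follows from (2). For $j>h$, the variable $X_{t-j}$ is $\mathcal F_{s-1}$-measurable, so $\bar U_j=0$.

For $j\le h$ we claim that $\mathcal P_s(e_{t,k}X_{t-j})=\mathcal O(h^{-5/2})$. If $j\le h/2$, this bound holds for $\partial_s(e_{t,k}X_{t-j})$. If $h/2<j\le h$, we may replace $e_{t,k}$ by $E(e_{t,k}\mid\mathcal F_{t-j})$, which is $\mathcal O(j^{-5/2})$ by (2). Thus each coordinate of $\bar U$ is $\mathcal O((1+h)^{-5/2})$.

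Finally, let $Z$ be $\zeta$ or a coordinate of $\bar U$. Then $\partial_{t-l}Z=\mathcal O((1+h+l)^{-5/2})$ for $l\ge0$. For $l\le2h$ this follows from the size of $Z$, and for $l>2h$ from (2) and the product rule. Hence $[Z]_p\lesssim(1+h)^{-2}$, and we sum the squares over the $h$ coordinates. ∎

### 4.2 Proof of Theorem 3

Let $\Gamma=(\gamma(i-j))_{0\le i,j\le K}$ and $H=\hat\Gamma-\Gamma$. Let $H_k$ be the block of $H$ with indices $0,\dots,k$. Put
$$\alpha_k=(1,a(k)),\qquad\hat\alpha_k=(1,\hat a(k)),\qquad B_k=\Pi_kH\alpha_k=\Pi_k\hat\Gamma\alpha_k,\qquad\chi_k=nB_k^\top R_k^{-1}B_k.$$

**Lemma 10.** *Let $k\le K$, and let $u,v$ be deterministic.*

1. *We have $u^\top Hv=\mathcal O(|u|_1|v|/\sqrt n)$ and $\partial_\iota(u^\top Hv)=\mathcal O(\omega_\iota|u|_1|v|/n)$. In particular,*
$$H_k=\mathcal O(k/\sqrt n),\quad\partial_\iota H_k=\mathcal O(\omega_\iota k/n),\quad B_k=\mathcal O(\sqrt{k/n}),\quad\partial_\iota B_k=\mathcal O(\omega_\iota\sqrt k/n).$$
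2. *If $v$ is supported on $\{j,\dots,k\}$, $j\ge1$, and $K<s\le n-2K$, then*
$$\|\mathcal P_s\langle v,NB_k\rangle\|_2=\sigma\|v\|_R+O(|v|/j),\qquad n\operatorname{Var}\langle v,B_k\rangle=\sigma^2\|v\|_R^2+O(|v|^2/j).$$
3. *We have $\chi_k=\sigma^2k+\mathcal O(\sqrt k)$ and $\partial_\iota\chi_k=\mathcal O(\omega_\iota\sqrt{k/n})$.*

By (G3), the event $\mathcal E=\{|H|\le\lambda_0/2\}$ holds w.o.p. On $\mathcal E$, the vectors $\hat a(k)$ are uniformly bounded and $\sum_{t=1}^nX_t^2\gtrsim n$. Since $\mathbf X_{n+1}=\mathcal O(\sqrt K)$, w.o.p. no forecast is clipped. From now on we drop the clipping, and outside $\mathcal E$ we redefine $\hat a(k)=a(k)$ and $\hat\sigma_k^2=\sigma_k^2$. This changes every risk by $O(n^{-2})$.

On $\mathcal E$, the normal equations give $\hat a(k)-a(k)=-\hat R_k^{-1}B_k$ and
$$\hat\sigma_k^2=\sigma_k^2+\alpha_k^\top H\alpha_k-\chi_k/n+\rho_k(H_k),\qquad\rho_k(H_k)=B_k^\top(R_k^{-1}-\hat R_k^{-1})B_k. \tag{3}$$
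W.o.p. they also give $\hat a(k)-\hat a^s(k)=-\hat R_k^{-1}\Pi_k(H-H^s)\hat\alpha_k^s$. With $\beta_k=a(k)-R_k^{-1}B_k$, Lemma 10 therefore yields
$$\hat a(k)=\beta_k+\mathcal O(k^{3/2}/n),\qquad\hat a(k)-\hat a^s(k)=-R_k^{-1}(B_k-B_k^s)+\mathcal O((k/n)^{3/2})=\mathcal O(\sqrt k/n). \tag{4}$$

We measure risk relative to the largest model. Put
$$e=e_{n+1,K},\qquad\mathbf X=\mathbf X_{n+1},\qquad\vartheta_k=\hat a(k)-a(K),\qquad\ell(k)=\sigma^2k+n(\sigma_k^2-\sigma_K^2).$$
Then $nL_n(k)=\ell(k)+n(\sigma_K^2-\sigma^2)$, so $\ell_*=\ell(k_n^*)$ is the minimum of $\ell$. The vector $a(k)-a(K)$ is $R$-orthogonal to $\mathbb R^k$ and has squared $R$-norm $\sigma_k^2-\sigma_K^2$. Hence (4), Lemma 10 and Lemma 8(1, 2) give
$$n\|\vartheta_k\|_R^2=\ell(k)+\mathcal O(\sqrt k+k^2/\sqrt n),\qquad|\vartheta_k|+|\langle\vartheta_k,\mathbf X\rangle|=\mathcal O(\sqrt{\ell(k)/n}). \tag{5}$$

The forecast error is $e+\langle\vartheta_k,\mathbf X\rangle$. Since $E(e\mathbf X)=0$, we have $e\mathbf X=\sum_{s\le n+1}U_s$, where $U_s=\mathcal P_s(e\mathbf X)=\zeta_s\mathbf X+\bar U_s$ as in Lemma 9. The vector $U_s$ is orthogonal to every variable that does not depend on $\varepsilon_s$. So for any deterministic or data-dependent order $k$,
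$$n\mathcal R_n(k)=n(\sigma_K^2-\sigma^2)+nE\langle\vartheta_k,\mathbf X\rangle^2+2n\sum_{s\le n}E\langle\hat a(k)-\hat a^s(k^s),U_s\rangle+O(1). \tag{6}$$

**Lemma 11.** *There is a centered variable $\xi$, not depending on $k$, with $\sum_\iota\|\partial_\iota\xi\|_2\lesssim1$, such that for deterministic $k\le K$*
$$Z_k:=n\sum_{s\le n}\langle\hat a(k)-\hat a^s(k),U_s\rangle=-k\xi+\mathcal O(\sqrt k+k^2/\sqrt n).$$

*Proof of Theorem 3.* By Lemma 11, the cross term in (6) is $O(\sqrt k+k^2/\sqrt n)$. Let $J=(n-m,n]$ with $m=\lceil\sqrt n\rceil$. By (1) and (4), $\vartheta_k-\vartheta_k^J=\mathcal O(\sqrt{mk}/n)$. This vector lies in $\mathbb R^k$, so $\langle\vartheta_k-\vartheta_k^J,\mathbf X\rangle=\mathcal O(kn^{-3/4})$. Apply Lemma 8(3) to $\vartheta_k^J$ and use (5). We obtain
$$n|\mathcal R_n(k)-L_n(k)|\lesssim\sqrt{\ell(k)}\,(1+kn^{-1/4}). \tag{7}$$
The theorem follows because $\sigma^2k\le\ell(k)\le nL_n(k)$. ∎

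### 4.3 Near ties and the proof of Theorem 7

Fix $\eta\in(0,1/100]$ with $6\eta\le1/2-\nu$. The order $\hat k=\hat k_n$ minimizes
$$G(k)=w_k\hat\sigma_k^2-n\alpha_K^\top\hat\Gamma\alpha_K.$$
By (3), on $\mathcal E$ we have $G(k)=G_0(k)+w_k\rho_k(H_k)$, where
$$\begin{aligned}G_0(k)&=w_k\sigma_k^2-n\sigma_K^2+\operatorname{lin}_k(H)-(w_k/n)\chi_k,\\ \operatorname{lin}_k(H)&=(w_k-n)\alpha_k^\top H\alpha_k+n(\alpha_k+\alpha_K)^\top H(\alpha_k-\alpha_K).\end{aligned}$$
Here $w_k\sigma_k^2-n\sigma_K^2=\ell(k)+\sigma^2k+O(1)$ and $|\alpha_k-\alpha_K|\lesssim\sqrt{\ell(k)/n}$. Lemma 10 gives
$$G_0(k)-\ell(k)=\mathcal O(\sqrt{\ell(k)}),\qquad\partial_\iota G_0(k)=\mathcal O(\omega_\iota\sqrt{\ell(k)/n}),\qquad G(k)-G_0(k)=\mathcal O(k^2/\sqrt n). \tag{8}$$

Put $\mathcal K_M=\{k\le K:\ell(k)\le M\}$, $\mathcal K=\mathcal K_{n^{1/5}}$ and $D=K\wedge\lfloor n^{1/5}/\sigma^2\rfloor$. Then $\mathcal K\subset[1,D]$ and $|a(D)-a(K)|\lesssim n^{-1/2}$. Evaluating $\ell$ at $K\wedge\lceil n^{1/6}\rceil$ shows that $\ell_*\lesssim n^{1/6}$. By (G1), $\ell(k)$ grows linearly in $n$ for each fixed $k$. Hence $\min\mathcal K$, $k_n^*$ and $\ell_*$ all diverge.

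By (8) and (G3), w.o.p. $G(k)\ge\ell(k)/2>G(k_n^*)$ for all $k\notin\mathcal K$. We may therefore redefine $\hat k$ as the smallest minimizer of $G$ over $\mathcal K$. Let
$$\Xi=1+\max_{k\in\mathcal K}\frac{|G_0(k)-\ell(k)|}{\ell(k)^{1/2+\eta}}.$$

**Lemma 12.** *We have $\Xi=\mathcal O(1)$, $[\Xi]_p\lesssim1$ and $\ell(\hat k)=\ell_*+\mathcal O(\ell_*^{1/2+\eta})$. W.o.p., $\ell(\hat k)\le2\ell_*\vee(4\Xi)^4$. If $Y_k=\mathcal O(x\sqrt{\ell(k)})$ for $k\in\mathcal K$, then $Y_{\hat k}=\mathcal O(x\ell_*^{1/2+\eta})$.*

*Proof.* Since $\sum_k\ell(k)^{-\eta p}\lesssim1$ for $p>1/\eta$, we have $\max_{\mathcal K}|Y_k|/\ell(k)^{1/2+\eta}=\mathcal O(x)$. Applied to the first two bounds in (8), this gives the claims on $\Xi$.

W.o.p. $|G-G_0|\le1$ on $\mathcal K$. Then $G(\hat k)\le G(k_n^*)$ implies $\ell(\hat k)\le\ell_*+2\Xi\,\ell(\hat k)^{1/2+\eta}$, and so $\ell(\hat k)\le2\ell_*\vee(4\Xi)^4$. In particular $\ell(\hat k)=\mathcal O(\ell_*)$, and the remaining claims follow. ∎

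For $k,l\in\mathcal K$ and an interval $J$, put
$$v_{kl}=\hat a(l)-\hat a(k),\qquad\tau_{kl}=|v_{kl}|+n^{-1/2},\qquad d_J=G^J-G,\qquad V_J=n(B_D^J-B_D).$$

**Lemma 13.** *Let $1\le b\le n^{1/100}$ be an integer and $m=\lfloor n/(5b)\rfloor$. Let $J_1,\dots,J_m$ be disjoint intervals of $b$ integers in $(n/4,n/2]$.*

1. *For $k\in\mathcal K$, we have $d_{J_i}(k)=\mathcal O(\sqrt{b\ell(k)/n})$ and $\sum_id_{J_i}(k)=\mathcal O(b\sqrt{\ell(k)})$.*
2. *For any interval $J$ of $b$ integers, w.o.p. $|d_J(l)-d_J(k)-2\langle v_{kl},V_J\rangle|\le\tau_{kl}$ for all $k,l\in\mathcal K$.*
3. *There is $c_0>0$, not depending on $b$, such that w.o.p. $\sum_i\langle v_{kl},V_{J_i}\rangle_+\ge c_0m\sqrt b\,|v_{kl}|$ for all $k,l\in\mathcal K$.*
4. *Each coordinate $Z$ of $V_{\{s\}}$ satisfies $\|Z\|_p+[Z]_p\lesssim1$. If $\Psi\in\mathbb R^D$ is a function of $(\varepsilon_t)$ with $\Psi=\mathcal O(1)$ and $\partial_\iota\Psi=\mathcal O(1/D)$, then $\langle\Psi,V_{\{s\}}\rangle=\mathcal O(1)$.*

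By part 2, resampling one innovation moves $G(l)-G(k)$ by an amount of order $\tau_{kl}$. We therefore measure near ties by
$$T_\lambda=\max\big\{\tau_{\hat kl}:\ l\in\mathcal K\setminus\{\hat k\},\ G(l)-G(\hat k)\le\lambda\tau_{\hat kl}\big\},\qquad\max\emptyset=0.$$
The following inequality is the key step. It carries a weight $W$, because removing $W$ by Hölder's inequality would cost a power of $n$, while $\ell_*$ may diverge arbitrarily slowly.

**Proposition 14.** *For $1\le\lambda\le n^{1/400}$ and every $W\ge0$,*
$$E(WT_\lambda)\lesssim\lambda^4\,n^{-1}\ell_*^{1/2+\eta}\,\big(\|W\|_2+[W]_2\big).$$

*Proof.* Take blocks as in Lemma 13, with $b$ chosen below. Resample them with copies on which $W$ does not depend. The regret of keeping the old decision after resampling block $i$ is
$$\operatorname{reg}_i=G^{J_i}(\hat k)-\min_{\mathcal K}G^{J_i}=d_{J_i}(\hat k)+\min_{\mathcal K}G-\min_{\mathcal K}G^{J_i}\ \ge0.$$

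*The total regret is small.* Exchanging the variables in $J_i$ with their copies preserves the joint law. It fixes $W+W^{J_i}$ and changes the sign of $\min G-\min G^{J_i}$. Therefore
$$E(W\operatorname{reg}_i)\le E\big[(W+W^{J_i})\operatorname{reg}_i\big]=E\big[(W+W^{J_i})\,d_{J_i}(\hat k)\big].$$
By (1), $\sum_i\|W^{J_i}-W\|_2^2\lesssim[W]_2^2$. Summing over $i$ and using Lemmas 12 and 13(1), we get
$$\begin{aligned}E\Big(W\sum_i\operatorname{reg}_i\Big)&\le2E\Big[W\sum_id_{J_i}(\hat k)\Big]+\sum_iE\big[(W^{J_i}-W)\,d_{J_i}(\hat k)\big]\\&\lesssim b\,\ell_*^{1/2+\eta}\big(\|W\|_2+[W]_2\big).\end{aligned} \tag{9}$$

*A near tie forces regret.* The following holds w.o.p. Suppose $T_\lambda>0$, put $k=\hat k$, and let $l$ attain the maximum. By (5), $\tau_{kl}\le n^{-1/3}$. Hence
$$G(l)-G(k)=(w_l-w_k)\hat\sigma_l^2+w_k(\hat\sigma_l^2-\hat\sigma_k^2)$$
lies in $[0,n^{-1/4}]$. The first summand has modulus at least $\lambda_0/2$, and $|\hat\sigma_l^2-\hat\sigma_k^2|=v_{kl}^\top\hat R_Dv_{kl}\lesssim|v_{kl}|^2$. Thus $|v_{kl}|\gtrsim n^{-1/2}$, which means $|v_{kl}|\ge c_1\tau_{kl}$ for a constant $c_1>0$.

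Since $\operatorname{reg}_i\ge(G^{J_i}(k)-G^{J_i}(l))_+$, Lemma 13(2) gives
$$\operatorname{reg}_i\ge2\langle v_{lk},V_{J_i}\rangle_+-(\lambda+1)\tau_{kl}.$$
Choose $b=\lceil(2\lambda/(c_0c_1))^2\rceil$. Then Lemma 13(3) yields $\sum_i\operatorname{reg}_i\ge m\tau_{kl}=mT_\lambda$. We combine this with (9) and $b/m\lesssim\lambda^4/n$. As $T_\lambda$ is bounded, the exceptional event contributes $O(n^{-2}\|W\|_2)$. ∎

We now bound the jump caused by resampling one innovation, namely
$$\Delta_s=\mathbf 1\{\hat k\ne\hat k^s\}\big(\tau_{\hat k\hat k^s}+|\langle v_{\hat k\hat k^s},\mathbf X^s\rangle|\big).$$

**Proposition 15.** *For every $s$ and every $W\ge0$,*
$$E(W\Delta_s)\lesssim n^{-1}\ell_*^{1/2+6\eta}\big(\|W\|_4+[W]_4\big).$$

*Proof.* For $k,l\in\mathcal K$ let $\Psi_{kl}=(\beta_l-\beta_k)/(|\beta_l-\beta_k|+n^{-1/2})$. The map $x\mapsto x/(|x|+n^{-1/2})$ is $\sqrt n$-Lipschitz. Hence $|\Psi_{kl}|\le1$ and
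$$\partial_\iota\Psi_{kl}=\mathcal O\big(\omega_\iota\sqrt{(k\vee l)/n}\big)=\mathcal O(1/D).$$
By Lemmas 8(2) and 13(4), $\langle\Psi_{kl},Y\rangle=\mathcal O(1)$ for $Y\in\{\mathbf X^s,V_{\{s\}}\}$. For $k,l\in\mathcal K_M$, summing over the $O(M)$ coordinates gives the crude bound $[\langle\Psi_{kl},Y\rangle]_p\lesssim M^{3/2}$. For $2\ell_*\le M\le n^{1/5}$, define
$$\Lambda_M=\Xi+\Xi^s+\max_{k,l\in\mathcal K_M}\big(|\langle\Psi_{kl},\mathbf X^s\rangle|+|\langle\Psi_{kl},V_{\{s\}}\rangle|\big).$$
Since $\mathcal K_M$ has $O(M)$ elements,
$$\Lambda_M=\mathcal O(M^{\eta/2}),\qquad[\Lambda_M]_p\lesssim M^4. \tag{10}$$

By (4), $v_{kl}-(\beta_l-\beta_k)=\mathcal O(n^{-7/10})$. Also, $\Pi_DY=\mathcal O(n^{1/10})$ for both choices of $Y$. So w.o.p. $|\langle v_{kl},Y\rangle|\le3\Lambda_M\tau_{kl}$ for all $M$ and all $k,l\in\mathcal K_M$.

The following therefore holds w.o.p. Suppose $\Lambda_M\le M^\eta$. By Lemma 12, both $k=\hat k$ and $l=\hat k^s$ lie in $\mathcal K_M$. As $G^s(l)\le G^s(k)$, Lemma 13(2) gives
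$$G(l)-G(k)\le2|\langle v_{kl},V_{\{s\}}\rangle|+\tau_{kl}\le7M^\eta\tau_{kl}.$$
Hence $\Delta_s\le4M^\eta T_{7M^\eta}$.

Let $M$ run through $2\ell_*,4\ell_*,8\ell_*,\dots$, stopping at the last value not exceeding $n^{1/5}$. By (10), the last value satisfies $\Lambda_M\le M^\eta$ w.o.p. Put $W_{2\ell_*}=1$, and $W_M=(\Lambda_{M/2}/(M/2)^\eta)^r$ for the other values. The first $M$ with $\Lambda_M\le M^\eta$ has $W_M\ge1$. Thus w.o.p.
$$\Delta_s\le4\sum_MM^\eta\,W_M\,T_{7M^\eta}.$$
By (10) and the mean value theorem, $\|W_M\|_4+[W_M]_4\lesssim M^{4-(r-1)\eta/2}$ for $M>2\ell_*$. This is $M^{-1}$ if we take $r=1+10/\eta$. Now apply Proposition 14 to the weights $WW_M$, using the product rule and Hölder's inequality. The claim follows from $\ell_*^{5\eta}+\sum_MM^{5\eta-1}\lesssim\ell_*^{5\eta}$. ∎

*Proof of Theorem 7.* Take $W=1$ and use $\tau_{kl}\ge n^{-1/2}$. This gives
$$P(\hat k\ne\hat k^s)\lesssim\ell_*^{1/2+6\eta}n^{-1/2}\lesssim n^{-2/5}. \tag{11}$$
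The theorem follows from the first bound, since $\ell_*\le nL_n(k_n^*)$. ∎

### 4.4 Proof of Theorem 4

We evaluate the two expectations in (6) at $k=\hat k$.

*The cross term.* Insert $\hat a^s(\hat k)$, and in the second of the resulting terms exchange $\varepsilon_s$ with its copy. This gives
$$n\sum_{s\le n}E\langle\hat a(\hat k)-\hat a^s(\hat k^s),U_s\rangle=EZ_{\hat k}+n\sum_{s\le n}E\langle v_{\hat k\hat k^s},(U_s)^s\rangle. \tag{12}$$
By Lemmas 11 and 12, $EZ_{\hat k}=-E(\hat k\xi)+O(\ell_*^{1/2+\eta})$. By (11), $\|\hat k-\hat k^s\|_2\lesssim Dn^{-1/5}\lesssim1$. Hence
$$|E(\hat k\xi)|=\Big|\sum_{s\le n}E\big[(\hat k-\hat k^s)\mathcal P_s\xi\big]\Big|\lesssim1.$$

Let $W_s$ be obtained from $|\zeta_s|+|\bar U_s|$ by resampling $\varepsilon_s$. The $s$-th summand on the right of (12) has modulus at most $E(W_s\Delta_s)$. By Lemma 9, $\|W_s\|_4+[W_s]_4\lesssim(n+1-s)^{-3/2}$, which is summable. Proposition 15 now shows that (12) is $O(\ell_*^{1/2+6\eta})$.

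*The quadratic term.* Let $J=(n-m,n]$ with $m=2\lceil n^{1/5}/\sigma^2\rceil$. Resampling the variables in $J$ one after another and using (11), we find $P(\hat k\ne\hat k^J)\lesssim n^{-1/5}$. Put
$$\Psi=\hat a(\hat k)-a(D),\qquad Y=\langle\Psi,\mathbf X\rangle,\qquad Y'=\langle\Psi^J,\mathbf X\rangle.$$
The vectors $\Psi$ and $\vartheta_{\hat k}$ differ by a deterministic vector of norm $O(n^{-1/2})$. By (5), Lemma 12 and Lemma 8(3), each of $\Psi$, $Y$ and $Y'$ is $\mathcal O(\ell_*^{1/2+\eta}n^{-1/2})$.

For each $k\le D$, (1) and (4) give $|\hat a(k)-\hat a^J(k)|\,|\Pi_D\mathbf X|=\mathcal O(n^{-7/10})$. So $(Y-Y')\mathbf 1\{\hat k=\hat k^J\}=\mathcal O(n^{-1/2})$. Using the Cauchy–Schwarz inequality on the complementary event, we get
$$n|EY^2-EY'^2|\lesssim\ell_*^{1/2+\eta}+\ell_*^{1+2\eta}n^{-1/10}\lesssim\ell_*^{1/2+2\eta}.$$
Lemma 8(3) gives $nEY'^2=nE\|\Psi\|_R^2+O(1)$. Passing between $\Psi$ and $\vartheta_{\hat k}$ costs $O(\ell_*^{1/2+\eta})$. Hence, by (5) and Lemma 12,
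$$nE\langle\vartheta_{\hat k},\mathbf X\rangle^2=nE\|\vartheta_{\hat k}\|_R^2+O(\ell_*^{1/2+2\eta})=\ell_*+O(\ell_*^{1/2+2\eta}).$$

*Conclusion.* By (6),
$$n|\mathcal R_n(\hat k)-L_n(k_n^*)|\lesssim\ell_*^{1-\nu}\lesssim(k_n^*)^{-\nu}\,nL_n(k_n^*).$$
It remains to treat the minimum over deterministic $k$. If $\ell(k)\le2\ell_*$, the error in (7) is $O(\ell_*^{1/2})$. Otherwise it is at most $\ell(k)/2$, so that $\mathcal R_n(k)\ge L_n(k_n^*)$. Thus $n|\min_k\mathcal R_n(k)-L_n(k_n^*)|\lesssim\ell_*^{1/2}$, and both bounds follow. ∎

### 4.5 Proof of Proposition 6

Write $k=k_n^*$. Since $K\ge n^{1/5}$, we have $nL_n(k)=\ell_*+O(1)\lesssim n^{1/6}$ and $k<K$. Moreover $\ell(k+1)\le\ell_*+\sigma^2$. By (5), every rule with values in $\{k,k+1\}$ is efficient in the sense of [12, 14].

Let $\mu_n=E(e\mid X_1,\dots,X_n)$ and $v=\hat a(k+1)-\hat a(k)$. Given the data, the mean squared errors at orders $k+1$ and $k$ differ by $2\mu_n\langle v,\mathbf X\rangle+\mathcal O(n^{-5/6})$. Let $k_n^\pm=k+1$ if $\pm\mu_n\langle v,\mathbf X\rangle>0$, and $k_n^\pm=k$ otherwise. By Theorem 3,
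$$\mathcal R_n(k_n^\pm)=\pm E|\mu_n\langle v,\mathbf X\rangle|+O(n^{-5/6}).$$

Let $u=\sigma_k^{-1}(a_k(k),\dots,a_1(k),1)$. This vector is $R$-orthogonal to $\mathbb R^k$ and has $\|u\|_R=1$. Hence $R_{k+1}^{-1}=R_k^{-1}+uu^\top$ and $a(k+1)-a(k)=\phi u$, where $\phi^2=\sigma_k^2-\sigma_{k+1}^2\le\sigma^2/n$ by the minimality of $k$. From (4) and Lemma 10(1),
$$\langle v,\mathbf X\rangle=\hat\phi\,\langle u,\mathbf X\rangle+\mathcal O(n^{-2/3}),\qquad\hat\phi=\phi-\langle u,B_{k+1}\rangle.$$
By (2), the first $k/2$ coordinates of $u$ have norm $o(1)$. Lemma 10 thus gives $\operatorname{Var}(\sqrt n\,\hat\phi)\to\sigma^2$. Both $\sqrt n\,\hat\phi$ and $\langle u,\mathbf X\rangle$ are $\mathcal O(1)$ with variances bounded below, so their first absolute moments are bounded below. By martingale convergence, $\mu_n-E(e_{n+1,\infty}\mid X_t,\,t\le n)\to0$ in $L^3$. Hence $E|\mu_n|$ is bounded below too.

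Up to errors $o(1)$ in $L^3$, the variables $\mu_n$, $\langle u,\mathbf X\rangle$ and $\sqrt n\,\hat\phi$ are functions of the innovations in $(n-k/4,n]$, $(n-3k,n-k/4]$ and $(-\infty,n-3k]$, respectively. This follows from martingale convergence for the first and from (1) for the other two. The three sets are disjoint, so $E|\mu_n\langle u,\mathbf X\rangle\sqrt n\,\hat\phi|\gtrsim1$. ∎

### 4.6 Quadratic forms and the proof of Lemma 10

Let $\mathbf x=(X_1,\dots,X_n)^\top$. Then $Nu^\top\hat\Gamma v=\mathbf x^\top A(u,v)\mathbf x$, where $A(u,v)$ is the symmetric part of the $n\times n$ matrix with entries $\sum_{t\in\mathcal T}u_{t-r}v_{t-r'}$. Suppose that $u$ and $v$ are supported on $\{0,\dots,k\}$. Then row $r$ of $A(u,v)$ is linear in $v$ and supported on $[r-k,r+k]$. By Young's inequality its norm is at most $|u|_1|v|$.

Let $u$ be deterministic and $\Psi$ random, with
$$u,\Psi\text{ supported on }\{0,\dots,k\},\qquad\Psi=\mathcal O(x),\qquad\partial_\iota\Psi=\mathcal O(x/k). \tag{13}$$
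For regular sequences $Y,Y'$, write $\partial_\iota(Y_rY'_{r'})=(\partial_\iota Y_r)Y'_{r'}+Y_r^\iota\,\partial_\iota Y'_{r'}$ and apply Lemma 8(2) to the rows of $A(u,\Psi)$. This gives
$$\sum_{r,r'}A_{rr'}(u,\Psi)\,\partial_\iota(Y_rY'_{r'})=\mathcal O(\omega_\iota|u|_1x). \tag{14}$$

Call a symmetric random matrix $F$ *admissible* if $\|EF\|\lesssim1/n$ and $u^\top(\partial_\iota F)\Psi=\mathcal O(\omega_\iota|u|_1x/n)$ whenever (13) holds. By (14) and $\sum_h|h\gamma(h)|<\infty$, the matrix $H$ is admissible. Taking $\Psi$ deterministic and using (1), we see that part 1 of the lemma holds for every admissible matrix.

For admissible $F,F'$, put $P=\Pi_kF\alpha_k$, $P'=\Pi_kF'\alpha_k$ and $\Phi=nP^\top R_k^{-1}P'$. Since $k\le\sqrt n$, both $R_k^{-1}P$ and $R_k^{-1}P'$ satisfy (13) with $x=\sqrt{k/n}$. Apply the product rule, and exchange variable $\iota$ with its copy in one of the two terms. We obtain
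$$\partial_\iota\Phi=\mathcal O(\omega_\iota\sqrt{k/n}),\qquad\text{hence}\qquad\Phi-E\Phi=\mathcal O(\sqrt k). \tag{15}$$

*Part 2.* Put $\tilde{\mathbf X}_t=(\bar X_{t-j})_{1\le j\le k}$ and $\tilde e_t=\mathbf 1\{t\in\mathcal T\}(\bar X_t+\langle a(k),\tilde{\mathbf X}_t\rangle)$. Then
$$NB_k=\sum_{t\le n+k}\tilde e_t\tilde{\mathbf X}_t. \tag{16}$$
We may assume $|v|=1$ and, by part 1, $j\ge2$. Let $g=\lfloor j/2\rfloor$ and $Y_t=\langle v,\mathbf X_t\rangle$. Take the inner product of (16) with $v$ and apply $\mathcal P_s$.

The terms with $t<s$ vanish. Those with $t>n$ involve only observations after time $s+K$, and contribute $\mathcal O(K^{-3/2})$. By Lemma 9, those with $s+g\le t\le n$ contribute $\mathcal O(1/j)$. For the remaining terms, $\langle v,\bar U\rangle=0$. Therefore
$$\mathcal P_s\langle v,NB_k\rangle=\sum_{0\le h<g}Y_{s+h}\,\mathcal P_se_{s+h,k}+\mathcal O(1/j).$$
Replace $\mathcal P_se_{s+h,k}$ by $E(\mathcal P_se_{s+h,\infty}\mid\varepsilon_{s-g},\dots,\varepsilon_s)$. By (1), (2) and Baxter's inequality, the total error is $\mathcal O(j^{-3/2})$. The new factors are independent of $(Y_{s+h})_{h<g}$, which is $\mathcal F_{s-g-1}$-measurable. So the $L^2$ norm of the sum is unchanged if $Y$ is replaced by a copy $Y'$ independent of $(\varepsilon_t)$.

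Undoing the conditioning and the truncation, this norm equals $\|\sum_{h\ge0}Y'_h\mathcal P_0e_{h,\infty}\|_2+O(1/j)$. We have
$$\sum_hE(\mathcal P_0e_{h,\infty}\,\mathcal P_0e_{h+d,\infty})=E(e_{0,\infty}e_{d,\infty})=\sigma^2\mathbf 1\{d=0\},$$
so the last norm is $\sigma\|v\|_R$. This proves the first claim.

For the variance, sum the squared norms of the projections over $s$. By part 1, the indices outside $(K,n-2K]$ contribute $O((K+\sqrt n)/n)=O(1/j)$ to $n\operatorname{Var}\langle v,B_k\rangle$.

*Part 3.* In view of (15), it suffices to compute $E\chi_k$. Gram–Schmidt orthogonalization, starting from the last coordinate, gives $R_k^{-1}=\sum_{j\le k}v_jv_j^\top$ with $\|v_j\|_R=1$ and $v_j$ supported on $\{j,\dots,k\}$. By part 2 and $|EB_k|\lesssim1/n$,
$$E\chi_k=\sum_{j\le k}\big(\sigma^2+O(1/j)\big)=\sigma^2k+O(\sqrt k).\qquad∎$$

### 4.7 Proof of Lemma 11

Write $h=n+1-s$. By Lemma 9, $\Pi_kU_s=\mathcal O(\sqrt k\,h^{-5/2})$. So the remainder in (4) contributes $\mathcal O(k^2/\sqrt n)$ to $Z_k$. Since $n(B_k-B_k^s)=\mathcal O(\sqrt k)$, the terms with $h>k$ and the vectors $\bar U_s$ contribute $\mathcal O(\sqrt k)$. It remains to study
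$$-\frac nN\sum_{1\le h\le k}\zeta_s\,N(B_k-B_k^s)^\top R_k^{-1}\mathbf X. \tag{17}$$
By (16),
$$N(B_k-B_k^s)=\sum_{t\ge s}(\tilde e_t-\tilde e_t^s)\tilde{\mathbf X}_t+\sum_{t>s}\tilde e_t^s(\tilde{\mathbf X}_t-\tilde{\mathbf X}_t^s).$$
We have $\sum_t\|\tilde e_t-\tilde e_t^s\|_p\lesssim1$ and $\tilde{\mathbf X}_t-\tilde{\mathbf X}_t^s=\mathcal O(1)$. By (2), $\tilde e_t=\mathcal O((t-n)^{-5/2})$ for $t>n$. The second sum is therefore $\mathcal O(h)$, and it contributes $\mathcal O(\sqrt k\sum_hh^{-3/2})$ to (17).

For the first sum, let $g=|t-n-1|\le k$. We claim that
$$\tilde{\mathbf X}_t^\top R_k^{-1}\mathbf X=k\mathbf 1\{g=0\}+\mathcal O\big(\sqrt{(1+g)k}\big). \tag{18}$$
The vector $\tilde{\mathbf X}_t$ differs from $\Pi_k\mathbf X_t$ in at most $g$ coordinates, so we may use the latter. By Lemma 8(1), the resulting quadratic form deviates from its mean by $\mathcal O(\sqrt k)$. The mean is $\sum_{j\le k}E[X_{-j}(R_k^{-1}\mathbf X_g)_j]$, which equals $k$ if $g=0$. If $g\ge1$ and $j+g\le k$, then $X_{-j}$ is coordinate $j+g$ of $\mathbf X_g$, and the $j$-th summand vanishes. The other $g$ summands are bounded. This proves (18).

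The error terms in (18), multiplied by $\tilde e_t-\tilde e_t^s$ and summed over $t$, give $\mathcal O(\sqrt{hk})$. They contribute $\mathcal O(\sqrt k)$ to (17).

Only the main term at $t=n+1$ is left. For least squares it is zero, and we put $\xi=0$. For Yule–Walker, $\tilde e_{n+1}=\langle a(k),\mathbf X\rangle$. We replace $a(k)$ by $a(K)$ and restore the terms with $h>k$, at a cost $\mathcal O(1)$. This leaves $-k\xi$, where
$$\xi=\sum_{s\le n}\zeta_s\langle a(K),\mathbf X-\mathbf X^s\rangle.$$
Its mean is $E(e\langle a(K),\mathbf X\rangle)=0$. For $\iota\le n$, applying $\partial_\iota$ to the $s$-th summand gives a variable that is both $\mathcal O(h^{-5/2})$ and, by (2), $\mathcal O((n+1-\iota)^{-5/2})$. The geometric mean of these two bounds is summable in $s$ and $\iota$. ∎

### 4.8 Proof of Lemma 13

We begin with two facts about resampled blocks.

*(a) The matrix $\tilde H/b$ is admissible, where $\tilde H=\sum_i(H^{J_i}-H)$.* Clearly $E\tilde H=0$. Let $y_{ir}=X_r^{J_i}-X_r$ and $\theta_{ir}=\sum_{s\in J_i}\theta(r-s)$. Then $\sum_i\theta_{ir}\lesssim1$, $\sum_r\theta_{ir}\lesssim b$ and $y_{ir}=\mathcal O(\theta_{ir}^2)$. Moreover,
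$$\partial_\iota y_{ir}=\mathcal O\big(\theta_{ir}^2\wedge\theta(r-\iota)^2\big)=\mathcal O\big(\theta_{ir}\,\theta(r-\iota)\big).$$
Hence $y_r=\sum_iy_{ir}$ is regular. With $A=A(u,v)$ and the corresponding vectors $\mathbf y,\mathbf y_i\in\mathbb R^n$,
$$Nu^\top\tilde Hv=2\mathbf y^\top A\mathbf x+\sum_i\mathbf y_i^\top A\mathbf y_i.$$
The first term is covered by (14). For the second, use $A_{rr'}(u,\Psi)=\mathcal O(|u|_1x)$ and $\sum_i\sum_{r,r'=1}^n\|\partial_\iota(y_{ir}y_{ir'})\|_p\lesssim b\,\omega_\iota$.

*(b) Fix $k\le D$ and $d\le4$ coordinates, with repetitions allowed. If $P_i$ is the product of these coordinates of $n(B_k^{J_i}-B_k)$, then*
$$\sum_i(P_i-EP_i)=\mathcal O(b^{(d-1)/2}\sqrt n). \tag{19}$$
An entry of $N\hat\Gamma$ is a sum over $r$ of terms $Y_r=X_rX_{r+g}$, with $g$ fixed. Put $\varphi_r(s)=\theta(r-s)+\theta(r+g-s)$. Then $\partial_\iota(Y_r^J-Y_r)$ is both $\mathcal O(\varphi_r(\iota)^2)$ and $\mathcal O(\sum_{s\in J}\varphi_r(s)^2)$. Hence it is $\mathcal O(\sum_{s\in J}\varphi_r(s)\varphi_r(\iota))$. The kernel $\sum_r\varphi_r(s)\varphi_r(\iota)$ has bounded row and column sums.

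Since $|\alpha_k|_1\lesssim1$, each coordinate $Z_J$ of $n(B_k^J-B_k)$ satisfies
$$Z_J=\mathcal O(\sqrt{\#J}),\qquad\partial_\iota Z_J=\mathcal O\Big(\sum_{s\in J}c(s,\iota)\Big), \tag{20}$$
where the kernel $c$ does not depend on $J$ and has uniformly bounded row and column sums. The first bound comes from (1) and Lemma 10(1). By the product rule, $\partial_\iota\sum_iP_i=\mathcal O(b^{(d-1)/2}c_\iota)$ with $c_\iota\lesssim1$ and $\sum_\iota c_\iota\lesssim n$. Now (1) gives (19).

*Part 4* follows from (20) and the admissibility of $H$.

*Part 1.* We treat $G_0$ first. The bound for a single block follows from (1) and (8). For the sum over blocks, fact (a) gives $\operatorname{lin}_k(\tilde H)=\mathcal O(b\sqrt{\ell(k)})$. Furthermore,
$$\sum_i(\chi_k^{J_i}-\chi_k)=2nB_k^\top R_k^{-1}\Pi_k\tilde H\alpha_k+n\sum_i(B_k^{J_i}-B_k)^\top R_k^{-1}(B_k^{J_i}-B_k).$$
The left side has mean zero. By (15), the first term on the right deviates from its mean by $\mathcal O(b\sqrt k)$. By (19), the second deviates by $\mathcal O(k^2\sqrt{b/n})=\mathcal O(b)$. So the sum is $\mathcal O(b\sqrt k)$.

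Next, regard $\rho_k$ as a function on the ball $\{|A|\le\lambda_0/2\}$ of symmetric matrices. The inverse in (3) has norm at most $2/\lambda_0$ there. Hence the third derivative of $\rho_k$ is bounded, uniformly in $k$, as a trilinear form. The function and its first two derivatives vanish at $0$, so $\|\rho_k'(A)\|\lesssim|A|^2$ and $\|\rho_k''(A)\|\lesssim|A|$.

We have $H_k^{J_i}-H_k=\mathcal O(\sqrt b\,k/n)$, and the corresponding block of $\tilde H$ is $\mathcal O(bk/\sqrt n)$. Taylor expansion around $H_k$ gives, up to events that can be discarded,
$$w_k\big(\rho_k(H_k^{J_i})-\rho_k(H_k)\big)=\mathcal O(\sqrt b\,k^3/n),\qquad w_k\sum_i\big(\rho_k(H_k^{J_i})-\rho_k(H_k)\big)=\mathcal O(bk^3/\sqrt n).$$
In the second bound, the first-order terms are summed before they are estimated. Since $k^{5/2}\lesssim\sqrt n$ on $\mathcal K$, part 1 follows.

*Part 2.* Let $F=H_D^J-H_D=\mathcal O(\sqrt b\,D/n)$. As a function of $H_k$, the minimum $\hat\sigma_k^2$ has derivative $A\mapsto\hat\alpha_k^\top A\hat\alpha_k$ and a uniformly bounded second derivative on the same ball. Hence w.o.p.
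$$d_J(l)-d_J(k)=n(\hat\alpha_l-\hat\alpha_k)^\top F(\hat\alpha_l+\hat\alpha_k)+O(D|F|+n|F|^2).$$
The remainder is $\mathcal O(bn^{-3/5})$. By (5), $\hat\alpha_k-\alpha_D=\mathcal O(n^{-2/5})$ for $k\in\mathcal K$. Replacing $\hat\alpha_l+\hat\alpha_k$ by $2\alpha_D$ thus costs $|v_{kl}|$ times a factor $\mathcal O(\sqrt b\,n^{-1/5})$, and turns the main term into $2\langle v_{kl},V_J\rangle$. W.o.p. the two errors are at most $n^{-1/2}$ and $|v_{kl}|$, respectively.

*Part 3.* By Lemma 10(1, 2), there are constants $j$ and $c>0$ with the following property. If $u\in\mathbb R^D$ is a deterministic unit vector with $|\Pi_ju|\le c$, then $Y=\langle u,nB_D\rangle$ satisfies $\|\mathcal P_sY\|_2\ge c$ for $n/4<s\le n/2$. Call such vectors $u$ *good*.

The variable $Z=\sum_{s\in J_i}\mathcal P_sY$ is orthogonal to $Y^{J_i}$. Hence $\|Z\|_2^2=E[(Y-Y^{J_i})Z]$, and so $\|Y-Y^{J_i}\|_2\ge\|Z\|_2\ge c\sqrt b$. Together with (1), this shows that for good $u$ the variables $x_i=\langle u,V_{J_i}\rangle/\sqrt b$ satisfy
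$$Ex_i=0,\qquad Ex_i^2\ge c^2,\qquad Ex_i^4\le C_1,$$
with constants that do not depend on $b$.

By (19), for $d\le4$ the tensor $m^{-1}\sum_i(V_{J_i}^{\otimes d}-EV_{J_i}^{\otimes d})$ has Euclidean norm $\mathcal O(D^2b^{5/2}n^{-1/2})=\mathcal O(n^{-3/40})$. So w.o.p. $|m^{-1}\sum_i(x_i^d-Ex_i^d)|\le n^{-1/20}$, simultaneously for all unit vectors $u$.

We use the elementary inequality $2x_+\ge x+x^2/z-x^4/z^3$, valid for all $z>0$, with $z^2=2C_1/c^2$. It shows that w.o.p.
$$\frac1m\sum_i(x_i)_+\ge c_0:=\frac{c^2}{5z}\qquad\text{for all good }u.$$

It remains to check that $\pm v/|v|$ is good whenever $v=v_{kl}\ne0$. Say $k<l$. The normal equations give $\Pi_k\hat R_Dv=0$, so $|\Pi_kRv|\le|H_D|\,|v|$. Let $z_r\in\ell^2$ be the $r$-th column of $R^{-1}$. Then
$$|v_r|=|\langle z_r,Rv\rangle|\le\big(|z_r|\,|H_D|+\lambda_1|z_r-\Pi_kz_r|\big)|v|.$$
W.o.p. $|H_D|\le n^{-1/4}$, and $k\ge\min\mathcal K\to\infty$. Since $j$ is fixed, it follows that w.o.p. $|\Pi_jv|\le c|v|$ for all $k,l\in\mathcal K$. ∎

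## References

[1] H. Akaike. Fitting autoregressive models for prediction. *Ann. Inst. Statist. Math.* 21 (1969), 243–247.

[2] H. Akaike. A new look at the statistical model identification. *IEEE Trans. Automat. Control* 19 (1974), 716–723.

[3] G. Baxter. An asymptotic result for the finite predictor. *Math. Scand.* 10 (1962), 137–144.

[4] D. R. Brillinger. *Time Series: Data Analysis and Theory.* Holden-Day, 1981.

[5] D. L. Burkholder. Sharp inequalities for martingales and stochastic integrals. *Astérisque* 157–158 (1988), 75–94.

[6] M. Cauchois, A. Ali and J. Duchi. A comment and erratum on "Excess optimism: How biased is the apparent error of an estimator tuned by SURE?". arXiv:2112.14353.

[7] H.-H. Huang, C.-K. Ing and S.-H. Yu. Negative moment bounds for sample autocovariance matrices of stationary processes driven by conditional heteroscedastic errors and their applications. arXiv:2301.07476.

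[8] C.-K. Ing. Accumulated prediction errors, information criteria and optimal forecasting for autoregressive time series. *Ann. Statist.* 35 (2007), 1238–1277.

[9] C.-K. Ing, C.-Y. Sin and S.-H. Yu. Model selection for integrated autoregressive processes of infinite order. *J. Multivariate Anal.* 106 (2012), 57–71.

[10] C.-K. Ing and C.-Z. Wei. On same-realization prediction in an infinite-order autoregressive process. *J. Multivariate Anal.* 85 (2003), 130–155.

[11] C.-K. Ing and C.-Z. Wei. Order selection for same-realization predictions in autoregressive processes. *Ann. Statist.* 33 (2005), 2423–2474.

[12] M. Jirak and G. Köstenberger. Sharp oracle inequalities and universality of the AIC and FPE. arXiv:2406.13513.

[13] D. M. Kane. The average sensitivity of an intersection of half spaces. *Res. Math. Sci.* 1 (2014), Article 13.

[14] R. Shibata. Asymptotically efficient selection of the order of the model for estimating parameters of a linear process. *Ann. Statist.* 8 (1980), 147–164.

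[15] C. Stein. *Approximate Computation of Expectations.* Institute of Mathematical Statistics, 1986.

[16] R. J. Tibshirani and S. Rosset. Excess optimism: How biased is the apparent error of an estimator tuned by SURE? *J. Amer. Statist. Assoc.* 114 (2019), 697–712.

[17] W. B. Wu. Nonlinear system theory: Another look at dependence. *Proc. Natl. Acad. Sci. USA* 102 (2005), 14150–14154.
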